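# Optimal percolation landscapes in flow networks with costly edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flow networks feed a strongly connected core through an interface of edges. A "hairy ball", with every peripheral node wired straight to the core, has been proposed as the most efficient arrangement when edges are cheap. We solve the design problem exactly for arbitrary budgets of interface and internal edges. A single layout, built by Euclid's algorithm, minimizes every convex measure of stress and the worst damage per failed interface edge. When interface edges are scarce, it also maximizes the number of nodes adjacent to the core. The hairy ball is a limiting case, optimal at every total budget if and only if internal edges cost at least as much as interface edges. We then determine how far random networks lie from the optimum. In sparse networks of $N$ nodes, scale-free ones included, the loads have an exponential tail and the largest load grows as $\ln N$, with an exact prefactor. In binomial networks, low stress and direct access set in together at mean degree $\frac13\ln N$, before the hairy ball appears at $\frac12\ln N$.

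## I. Introduction

Many systems that carry matter, money or information share a bow-tie organization, in which a core collects input from one periphery and delivers output to another [1]. Percolation theory gives the sizes of these components [2–4], the structure of the tendrils around them [5], and the sizes of the edge interfaces that join them [6]. Sizes alone, however, do not say how well an interface works.

Serrano and De Los Rios [7] addressed this question through the random-walk load of interface edges, the damage caused by their failure, and the distance from the periphery to the core. They argued that a hairy ball is optimal, and found the nervous system of *C. elegans* much closer to it than the Internet. Their argument is qualitative and sets wiring costs aside. It also requires an interface edge for every peripheral node, whereas their Internet map has only 0.54 per node. Later work on sparse design has treated other objectives, such as flexible service systems [8,9] and effective resistance [10]. For random directed networks, the stationary distribution and PageRank are well understood [11,12]. To our knowledge, neither the optimal interface under a budget nor the interface loads of the random null model have been determined.

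Here we determine both. Theorem 1 gives the optimum for every budget, and its corollary states exactly when the hairy ball retains that role. Theorems 2 and 3 quantify the distance between random networks and the optimum. All results are analytical.

## II. The architecture of the periphery

The core is the largest strongly connected component, and IN is the set of other nodes that can reach it. We discuss IN only, since reversing all edges gives the corresponding statements for OUT.

### A. Blocks and budgets

Let IN have $N_P$ nodes, $E_I$ *interface* edges leading to the core, and at most $E_P$ *internal* edges between its own nodes. Every node needs an outgoing edge, so $E_P\ge\max(0,N_P-E_I)$. The periphery is *lossless* if no other edges leave its nodes.

The internal edges, with directions ignored, divide IN into connected *blocks*. A block has *shape* $(n,m)$ if it has $n$ nodes and $m$ interface edges; necessarily $m\ge1$. It contains at least $n-1$ internal edges, so

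$$\#\text{blocks}\ \ge\ N_P-E_P. \tag{1}$$

In designing the periphery, we take the core as given and large enough to receive the interface edges.

### B. Stress, robustness and closeness

We use the measures of Ref. [7]. One walker starts at each node of IN and follows uniformly chosen outgoing edges. It stops in the core, and is lost if it steps to a node that cannot reach the core. The *load* $b_\ell$ of an interface edge $\ell$ is the expected number of walkers that cross it. Closeness is measured by the distance to the core.

The *damage* $D(F)$ of a set $F$ of interface edges is the number of nodes that cannot reach the core once $F$ is removed. In a lossless periphery, a walker from such a node must cross $F$. Hence

$$D(F)\le\sum_{\ell\in F}b_\ell. \tag{2}$$

## III. Maximum structural efficiency and the "tufted" ball

### A. Construction

For coprime $n$ and $m$, define the *tuft* of shape $(n,m)$ as follows.

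- If $n\le m$, one node holds all $m$ interface edges and the other $n-1$ nodes point to it.
- If $n>m$, write $n-m=qm+r$ with $0\le r<m$. Take $m$ gateways, each with one interface edge and $q$ leaves pointing to it. If $m>1$, then $r>0$, and we add one node that points to all gateways and receives $r-1$ leaves.

In both cases there are $n-1$ internal edges, and every interface edge has load $n/m$.

Start with $\min(N_P,E_I)$ tufts of the two shapes

$$\begin{aligned}
&\mathbf u=(1,k),\quad \mathbf v=(1,k+1), && k=\lfloor E_I/N_P\rfloor, && \text{if }E_I\ge N_P,\\
&\mathbf u=(k+1,1),\quad \mathbf v=(k,1), && k=\lfloor N_P/E_I\rfloor, && \text{if }E_I<N_P.
\end{aligned}$$

Their multiplicities are fixed by the totals $(N_P,E_I)$. The first case is the hairy ball with its edges shared as evenly as possible.

Now repeatedly replace one tuft $\mathbf u$ and one tuft $\mathbf v$ by a tuft $\mathbf u+\mathbf v$. Each fusion uses one more internal edge. When $\mathbf u$ or $\mathbf v$ runs out, rename the two remaining shapes $\mathbf u,\mathbf v$ in order of decreasing load. Throughout,

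$$\det(\mathbf u,\mathbf v)=1, \tag{3}$$

so every shape has coprime entries. Stop when $N_P-E_P$ tufts remain, or when only one shape is left. The latter happens at $\gcd(N_P,E_I)$ tufts.

We call the result the *tufted ball* and write $b^*_\ell$ for its loads. The fusion rule is the subtractive Euclidean algorithm, or descent in the Stern–Brocot tree [13]. The same rule is used to space pulses evenly in a cycle [14], and greatest common divisors are known to govern the sparsest balanced service graphs [8].

### B. Optimality

**Theorem 1.** *Among all lossless peripheries with $N_P$ nodes, $E_I$ interface edges and at most $E_P$ internal edges, the tufted ball has the following properties.*

*(i) Stress. It minimizes $\sum_\ell\Phi(b_\ell)$ for every convex $\Phi$. In particular, it minimizes the largest load.*

*(ii) Robustness. It minimizes $\max_F[D(F)-\lambda|F|]$ for every $\lambda\ge0$. In particular, it minimizes $\max_{F\neq\emptyset}D(F)/|F|$, and the minimum is $b^*_{\max}$.*

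*(iii) Closeness. No node is at distance greater than three. If $E_I\le N_P$, exactly $E_I$ nodes are at distance one, which is the largest possible number.*

*Moreover, suppose that $E_P\le N_P-\gcd(N_P,E_I)$ and that $\Phi$ is strictly convex. Then every minimizer in (i) has the same block shapes as the tufted ball, and its blocks are trees with uniform interface loads.*

*Proof.* Put $f(n,m)=m\Phi(n/m)$. The loads of a block add up to $n$, so Jensen's inequality gives $\sum_\ell\Phi(b_\ell)\ge\sum_{\rm blocks}f$. Part (i) therefore follows from

$$\sum_{\rm blocks}f\ \ge\ \sum_\ell\Phi(b^*_\ell). \tag{4}$$

If $E_P>N_P-\gcd(N_P,E_I)$, all $b^*_\ell$ equal $N_P/E_I$, and (4) is again Jensen's inequality. Otherwise the tufted ball has exactly $g=N_P-E_P$ tufts, with shapes among $\mathbf u$, $\mathbf v$ and $\mathbf u+\mathbf v$. By convexity,

$$\gamma=f(\mathbf u)+f(\mathbf v)-f(\mathbf u+\mathbf v)\ge0.$$

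By (3), any shape can be written $\mathbf w=s\mathbf u+t\mathbf v$ with integers $s,t$, at least one of them positive. Define the linear function

$$\Lambda(\mathbf w)=s[f(\mathbf u)-\gamma]+t[f(\mathbf v)-\gamma].$$

We claim that

$$f(\mathbf w)\ge\Lambda(\mathbf w)+\gamma, \tag{5}$$

with equality at $\mathbf u$, $\mathbf v$ and $\mathbf u+\mathbf v$.

A convex function lies above the extension of any chord. Thus a linear function that agrees with $f$ at two shapes is at most $f$ at every shape whose ratio $n/m$ is not strictly between theirs. The function $\Lambda+s\gamma$ agrees with $f$ at $\mathbf u$ and $\mathbf u+\mathbf v$, and $\Lambda+t\gamma$ agrees with $f$ at $\mathbf v$ and $\mathbf u+\mathbf v$. Therefore

$$f\ge\Lambda+s\gamma\ \text{ unless }s>t>0,\qquad f\ge\Lambda+t\gamma\ \text{ unless }t>s>0.$$

If $s\ge1$ and the first bound applies, it proves (5). In the remaining cases $s>t>0$ or $s\le0$. Then $t\ge1$, and the second bound proves (5).

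Summing (5) over the blocks and using (1) gives

$$\sum_{\rm blocks}f\ \ge\ \Lambda(N_P,E_I)+\gamma g.$$

The tufted ball attains equality, which proves (4). Taking $\Phi(b)=(b-\lambda)_+$ gives the statement about the largest load.

If $\Phi$ is strictly convex, then $\gamma>0$, so a minimizer has exactly $g$ blocks, all of them trees. In the first case above, equality in (5) requires $s=1$ and a ratio equal to that of $\mathbf u$ or $\mathbf u+\mathbf v$. Hence $t\in\{0,1\}$. The second case is symmetric, so only the three shapes occur. Their multiplicities are determined by $N_P$, $E_I$ and $g$. Equality in Jensen's inequality forces uniform loads in each block.

For (ii), remove all interface edges of the blocks with $n>\lambda m$. By (4),

$$\max_F[D(F)-\lambda|F|]\ \ge\sum_{\rm blocks}(n-\lambda m)_+\ \ge\ \sum_\ell(b^*_\ell-\lambda)_+. \tag{6}$$

By (2), the tufted ball attains equality. The right side vanishes exactly when $\lambda\ge b^*_{\max}$, which gives the statement about $D(F)/|F|$.

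For (iii), the distance bound is built into the tufts. If $E_I\le N_P$, every tuft has $n\ge m$, so each interface edge leaves a different node. No layout can have more than $E_I$ nodes adjacent to the core. ∎

The lower bound in (i) uses only conservation of flow. It therefore holds for any routing, including one with full knowledge of the network, so blind diffusion loses nothing at the optimum. The lower bound (6) also holds for peripheries with losses.

The restriction $E_I\le N_P$ in (iii) reflects a real conflict between the criteria. If $0<E_P\le N_P-\gcd(N_P,E_I)$, any minimizer of a strictly convex stress contains a tree block with coprime shape and $n\ge2$. This block has a node without incoming edges, whose $k$ outgoing edges each carry $1/k\ne n/m$. That node cannot be adjacent to the core.

### C. The range of validity of the hairy ball

**Corollary.** *Let an interface edge cost $1$ and an internal edge cost $\rho\ge0$. Let $N_P\ge2$, and consider lossless peripheries of total cost at most $W$, where $W\ge N_P$. If $\rho\ge1$, the even hairy ball with $\lfloor W\rfloor$ edges minimizes $\sum_\ell\Phi(b_\ell)$ for every convex $\Phi$ with $\Phi(0)=0$. If $\rho<1$, no hairy ball minimizes the largest load when, for some integer $k\ge1$,*

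$$(k+1)N_P-(1-\rho)(N_P-1)\le W<(k+1)N_P.$$

*Proof.* Let $\rho\ge1$. A block $(n,m)$ costs at least $m+n-1$. Replace it by $n$ leaves that share $m+n-1$ interface edges evenly. Each leaf receives at least $\lceil m/n\rceil$ edges, so the new loads are at most $n/m$ and add up to $n$. Since $\Phi(b)/b$ is nondecreasing, their total stress is at most $m\Phi(n/m)$.

Thus some hairy ball is optimal. Giving a leaf more edges cannot increase its stress $k\Phi(1/k)$, and Theorem 1 with $E_P=0$ shows that even sharing is best.

Let $\rho<1$. In the stated range, the single tuft $(N_P,kN_P+1)$ is affordable and has loads below $1/k$. Every affordable hairy ball has a leaf with at most $k$ edges, and hence a load of at least $1/k$. ∎

### D. The budgets of real networks

Table I applies the fusion rule to the component sizes reported in Ref. [7].

**Table I.** Optimal lossless layouts. The second and third rows use smaller internal budgets than the observed one.

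| Periphery | $N_P$ | $E_I$ | $E_P$ | Tufts | $b^*_{\max}$ |
|---|---|---|---|---|---|
| Internet, IN | 20060 | 10833 | 20180 | $(20060,10833)$ | $\approx1.852$ |
| | | | 18454 | $1197\times(13,7)$, $409\times(11,6)$ | $13/7$ |
| | | | 9227 | $9227\times(2,1)$, $1606\times(1,1)$ | $2$ |
| Internet, OUT | 17 | 226 | 12 | $2\times(4,53)$, $3\times(3,40)$ | $4/53$ |
| *C. elegans*, IN | 29 | 175 | 9 | $(10,61)$, $19\times(1,6)$ | $1/6$ |
| *C. elegans*, OUT | 55 | 330 | 36 | $55\times(1,6)$ | $1/6$ |

The unit-load standard of Ref. [7] is unattainable for a lossless periphery with the Internet's afferent interface. A useful benchmark nevertheless exists. With fewer than half of the observed internal edges, no load need exceed two, and no failure need disconnect more than two nodes per edge. In that layout 54% of the nodes are adjacent to the core, against the observed 41%.

## IV. Structural efficiency of random landscapes

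We write "whp" for "with probability tending to one as $N\to\infty$". Let $A(u)$ be the set of nodes that can reach $u$, including $u$ itself. The load of an interface edge leaving $u$ is at most $|A(u)|$.

### A. Stress in sparse networks

Draw the in- and out-degrees $(j,k)$ of $N$ nodes independently from a law $P(j,k)$ with $\langle j\rangle=\langle k\rangle=z<\infty$. Balance the two totals by adding $o(N)$ nodes of type $(0,1)$ or $(1,0)$. Then match the $L\sim zN$ incoming stubs uniformly to the outgoing stubs. We assume that:

- **(A1)** $\langle jk\rangle>z$, where the left side may be infinite;
- **(A2)** $P(0,k_0)>0$ for some $k_0\ge1$;
- **(A3)** $P(j_0,1)>0$ for some $j_0\ge2$.

The first two conditions produce a giant core and a giant IN. The third says that some nodes merge several inputs into one output. No higher moments are required.

Let $\mathcal T$ be the branching tree in which each node independently has type $(j,k)$, and hence $j$ children, with probability $Q(j,k)=kP(j,k)/z$. It is finite with probability $x\in(0,1)$. For a finite tree with root type $(j,k)$ and subtrees $T_1,\dots,T_j$, set

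$$B(T)=\frac{1+B(T_1)+\dots+B(T_j)}{k}.$$

This is the flow along each outgoing edge of the root. The function $\psi(\theta)=\mathbb E[e^{\theta B};\,\mathcal T\text{ finite}]$ satisfies

$$\psi(\theta)=\sum_{j\ge0,\,k\ge1}Q(j,k)\,e^{\theta/k}\,\psi(\theta/k)^j,\qquad\psi(0)=x. \tag{7}$$

Define $\theta_*=\sup\{\theta:\psi(\theta)<\infty\}$.

Recursions of this kind describe PageRank [11]. Alsmeyer and Dyszewski [15] studied their exponential moments by means of supersolutions, an idea we borrow below. Their explicit formulas exclude a unit weight occurring together with branching, which is the situation in (A3).

**Theorem 2.** *Under (A1)–(A3), $0<\theta_*<\infty$ and the following hold.*

*(i) The empirical distribution of interface loads converges weakly, in probability, to the law of $B(\mathcal T)$ given that $\mathcal T$ is finite. Its tail is $P_c(b)=e^{-(\theta_*+o(1))b}$ as $b\to\infty$.*

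*(ii) In probability,*

$$\frac{b_{\max}}{\ln N}\longrightarrow\frac1{\theta_*}.$$

*(iii) Whp, the largest distance from IN to the core and $\max_F D(F)/|F|$ both lie between positive constant multiples of $\ln N$.*

*Proof.* We condition on the degrees. By the strong law of large numbers, we may assume that the countably many empirical averages used below converge. Let $N_{jk}$ be the number of nodes of type $(j,k)$.

*Step 1: finiteness and positivity of $\theta_*$.* Let $G(s)=\sum Q(j,k)s^j$. If $e^\theta G(s)\le s$, induction on the height gives $\mathbb E[e^{\theta|\mathcal T|};\text{finite}]\le s$. Since $B(T)\le|T|$, and $G(s)<s$ on $(x,1)$,

$$\theta_*\ge\ln\sup_{s>0}\frac{s}{G(s)}>0. \tag{8}$$

Next let $\mathcal F$ be a finite family of finite trees with $B>\tau$ and total probability $p_0>0$. A *comb* of length $h$ has a spine of $h$ nodes of type $(j_0,1)$. The first child of each spine node is the next spine node, except that the last one has a leaf there. The second child roots a tree of $\mathcal F$, and the other children are leaves. All these leaves have type $(0,k_0)$.

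Put $q_0=Q(0,k_0)$ and $a_0=Q(j_0,1)q_0^{j_0-2}$. Combs have $B>h\tau$ and total probability $q_0(a_0p_0)^h$. Any one choice of $\mathcal F$ with $\tau>0$ shows that $\theta_*<\infty$.

Fix $\theta>\theta_*$ and $\varepsilon\in(0,\frac12)$. There are arbitrarily large $\tau$ with $\Pr(\text{finite},B>\tau)>e^{-\theta\tau}$, since otherwise $\psi$ would be finite beyond $\theta_*$. We can therefore choose $\tau$ and $\mathcal F$ with $a_0\ge e^{-\varepsilon\tau}$ and $p_0>e^{-\theta\tau}$. Then

$$\Pr(\mathcal T\text{ is a comb of length }h)\ge q_0e^{-(\theta+\varepsilon)\tau h}. \tag{9}$$

Together with Markov's inequality, this gives the tail stated in (i).

*Step 2: the core and the periphery.* We adapt Karp's exploration argument [16]. Explore $A(u)$ breadth first, revealing the partner of one incoming stub per step. Let $\sigma(u)$ be the number of steps, so that $|A(u)|\le\sigma(u)+1$. Let $X_i$ be the number of incoming stubs added at step $i$.

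Choose a finite set $\mathcal K$ of types and $\delta>0$ with $(1-\delta)\sum_{\mathcal K}jQ(j,k)>1$. As long as $o(N)$ stubs have been matched, a step reaches an untouched node of type $(j,k)\in\mathcal K$ with conditional probability at least $(1-\delta)Q(j,k)$. Thus $X_i$ conditionally dominates a fixed bounded variable of mean greater than one. For suitable $\kappa,\eta,c>0$,

$$\mathbb E\big[e^{-\kappa(X_i-1-\eta)}\mid\text{past}\big]\le e^{-c}. \tag{10}$$

Consequently, for $t\le N^{2/3}$, the probability that the exploration reaches step $t$ with at most $\eta t$ stubs pending is at most $e^{-ct}$. In particular, $\Pr(\sigma(u)=t)\le e^{-ct}$. The same holds for forward explorations.

Set $S=C\ln N$ with $C=3/c$, and call an exploration *long* if it lasts more than $S$ steps. Explore backward from $u$ and then forward from $u'$, for $N^{2/3}$ steps each. Outside an event of probability $O(N^{-3})$, if both are long, they either meet or each retain at least $\eta N^{2/3}$ stubs. In the latter case, no edge joins them with probability at most

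$$(1-\eta N^{2/3}/L)^{\eta N^{2/3}}=o(N^{-2}).$$

So whp every forward-long node reaches every backward-long node. The nodes that are long in both directions then form a strongly connected component, and all other such components have at most $S+1$ nodes.

Replacing the threshold $S$ by a fixed $r$ changes the classification of an expected fraction $O(e^{-cr})$ of nodes and edges. Fixed-depth neighborhoods of two random nodes, or edges, converge to independent branching trees. This needs only convergence of the type frequencies and mean degrees. Chebyshev's inequality, followed by $r\to\infty$, therefore identifies limiting fractions with branching probabilities.

In particular, the doubly long nodes make up a fraction $\langle(1-x^j)(1-y^k)\rangle>0$, where $y<1$ is the forward extinction probability. They form the core, and every node of IN has $\sigma\le S$.

In the limit, an edge $u\to w$ belongs to the interface when the backward tree of $u$ is finite and $w$ has infinite trees in both directions. Given the first event, the second depends only on the other branches at $w$. These are independent of the tree of $u$, and the second event has positive probability by (A3). The load is then $B$ of the tree of $u$. This proves (i), and shows that $E_I$ is of order $N$.

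*Step 3: cycles are harmless.* Call a node *heavy* if its out-degree exceeds $K=\ln^3N$, and *light* otherwise. A *collision* is a step that reaches a node already discovered.

Each of the first $S$ steps collides with a light node with conditional probability at most $\pi_N=(S+1)K/(L-S)$. Use this bound at step $i$ and (10) at all other steps. For $i\le t\le S$, we obtain

$$\Pr(\sigma(u)=t,\text{ light collision at step }i)=O(\pi_Ne^{-ct}).$$

The sum over all $u$, all $t\in[\sqrt{\ln N},S]$ and all $i\le t$ tends to zero. Hence whp every node of IN with a light collision has interface loads at most $\sqrt{\ln N}+1$.

Suppose instead that $u\in\mathrm{IN}$ has no light collision. Let $T_u$ be its exploration tree, with heavy collisions recorded as special leaves having $B=0$. Let $\ell$ be an interface edge leaving $u$.

A walker that crosses $\ell$ stays in $A(u)$ until it does so. At a heavy node, at most $S+1$ outgoing edges either lead into $A(u)$ or equal $\ell$. Walkers that visit a heavy node therefore contribute at most $(S+1)^2/K=o(1)$ to $b_\ell$. The other walkers use only tree edges, so

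$$b_\ell\le B(T_u)+o(1).$$

*Step 4: upper bound on $b_{\max}$.* A step discovers a node of type $(j,k)$ with probability at most $Q_N(j,k)=kN_{jk}/(L-S)$. It makes a heavy collision with probability at most $\zeta_N=\sum_j\sum_{k>K}Q_N(j,k)$, which tends to zero because the mean degree converges.

Give a tree the weight $\omega(T)$ obtained by multiplying these factors over its vertices, root included. Since $N_{jk}\le LQ_N(j,k)$ for $k\ge1$, the expected number of nodes $u$ with $T_u=T$ is at most $L\omega(T)$.

Fix a rational $\theta\in(0,\theta_*)$ and $\varepsilon>0$. The functions

$$\psi_N(t)=\sum Q_N(j,k)e^{t/k}\psi(t/k)^j$$

are nondecreasing. By (7) and the law of large numbers, they converge to $\psi$ at rational points of $[0,\theta]$. The convergence is uniform because $\psi$ is continuous. As $\psi\ge x>0$, we have $\zeta_N+\psi_N\le(1+\varepsilon)\psi$ on $[0,\theta]$ for large $N$.

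Let $\varphi_r(t)$ be the sum of $\omega(T)(1+\varepsilon)^{-|T|}e^{tB(T)}$ over trees of height at most $r$, with $\varphi_{-1}=0$. Then

$$\varphi_{r+1}(t)=\frac{\zeta_N+\sum Q_N(j,k)e^{t/k}\varphi_r(t/k)^j}{1+\varepsilon},$$

and induction gives $\varphi_r\le\psi$ on $[0,\theta]$. The expected number of nodes with $|T_u|\le S+1$ and $B(T_u)>b$ is therefore at most

$$L(1+\varepsilon)^{S+1}\psi(\theta)e^{-\theta b}.$$

This tends to zero for $b=(1+2C\varepsilon)\theta^{-1}\ln N$. Letting $\varepsilon\downarrow0$ and $\theta\uparrow\theta_*$ proves the upper bound in (ii).

*Step 5: lower bound on $b_{\max}$.* Take $\theta,\varepsilon,\tau,\mathcal F$ as in (9), and put

$$h=\left\lfloor\frac{(1-2\varepsilon)\ln N}{(\theta+\varepsilon)\tau}\right\rfloor.$$

We perform $\lceil N^{1-\varepsilon}\rceil$ successive trials. Each reveals $O(\ln N)$ edges, so only $o(N)$ stubs are matched in total.

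A trial starts at an untouched node $w$ of type $(j_0,1)$. Explore forward from its outgoing stub, then backward from its second incoming stub, for $\lfloor S\rfloor+1$ steps each. Continue only through previously untouched nodes, with types in the finite sets of Step 2. Each count of pending stubs dominates a random walk with positive drift. The chance that the forward exploration uses an incoming stub of $w$ is $O(\ln N/N)$. Both explorations are therefore long, and the first incoming stub remains free, with probability bounded away from zero.

Now explore from that stub for as long as the outcome is consistent with a comb of length $h$ on untouched nodes. Only finitely many types are involved, so each of the $O(\ln N)$ steps has its $Q$-probability up to a factor $1-o(1)$. By (9), the trial succeeds with conditional probability at least $N^{-1+2\varepsilon-o(1)}$. Hence whp some trial succeeds.

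In a successful trial $w$ lies in the core. The root of the comb has no ancestors outside the comb, so it lies in IN. Its edge to $w$ has load greater than $h\tau$. Letting $\varepsilon\downarrow0$ and $\theta\downarrow\theta_*$ completes (ii).

The last spine node is at distance $h$ from the core, and removing the edge to $w$ disconnects the whole spine. This gives the lower bounds in (iii). For the upper bounds, a path to the core lies in $A(u)$ up to its last peripheral node $u$, and $|A(u)|\le S+1$. Thus distances are at most $S+1$, and $D(F)\le(S+1)|F|$. ∎

The tufted ball with the same edge counts has loads at most $\lceil N_P/E_I\rceil=O(1)$ and distances at most three. Sparse random networks therefore miss the optimum by a factor of order $\ln N$ in all three criteria.

The exponential tail contrasts with the power laws found for shortest-path loads [17] and PageRank [11,12] in scale-free networks. The reason is that a node of in-degree $j$ has a finite backward tree only with probability $x^j$, so hubs are expelled from IN. Degree heterogeneity alone thus cannot produce an asymptotically heavy tail of interface loads, although the cutoff can be distant when $x$ is close to one.

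The model allows loops and multiple edges. When the second moments are finite, the graph is simple with probability bounded away from zero (see Ref. [4]), and Theorem 2 also holds for uniformly random simple networks.

### B. The onset of the hairy ball

Ref. [7] asks for two properties: no interface load exceeds one, and every node of IN is adjacent to the core. Random networks acquire both once their mean degree grows logarithmically.

**Theorem 3.** *Let each directed edge be present independently with probability $p=z/N$, where $z=\alpha\ln N$ and $\alpha>0$ is fixed. Whp, both properties fail if $\alpha<1/3$, and both hold if $\alpha>1/3$. Whp, IN has internal edges if $\alpha<1/2$, and none if $\alpha>1/2$.*

*Proof.* A set $A(u)$ contains a spanning tree directed toward $u$ and receives no edge from outside. The expected number of such sets of size $s$ is at most

$$\binom Ns s^{s-1}p^{s-1}(1-p)^{s(N-s)}\le N(ez)^se^{-zs(1-s/N)}.$$

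For fixed $s$, this is $N^{1-s\alpha+o(1)}$. For $s\le N/2$, it is at most $N(ezN^{-\alpha/2})^s$. Thus whp every ancestor set is either *small*, with at most $1/\alpha$ nodes, or has more than $N/2$ nodes. Only $o(N)$ nodes have a small one. The same holds for descendant sets.

Two sets of more than $N/2$ nodes intersect. The core therefore consists of the $N-o(N)$ nodes for which neither set is small. If $\alpha>1/2$, small sets are single nodes, so IN has no internal edges.

Let $\alpha>1/3$, so that small sets have at most two nodes. Call an in-degree or out-degree *thin* if it is at most two. Every node of IN has a thin in-degree, and every node outside the core has some thin degree. The expected number of weakly connected sets of at most three nodes containing three thin degrees is $Nz^{O(1)}e^{-3z}\to0$. We show that a violation of either property creates such a set.

Suppose an interface edge leaving $v$ has load greater than one. Then $A(v)=\{u,v\}$ with $u\to v$. Let $R_u,R_v$ be the expected numbers of visits to these nodes, and let $k$ be the out-degree of $v$. We have $R_v\le1+R_u$ and $R_u\le1+R_v/k$. For $k\ge3$, the load is then $R_v/k\le2/(k-1)\le1$. So $k\le2$, which supplies the third thin degree.

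Suppose some node of IN is not adjacent to the core. Then there is an edge $u\to v$ in IN with $u$ at distance two. Either $u$ has a thin out-degree, or it has another out-neighbor. That neighbor lies outside the core and supplies the third thin degree.

For the converse statements, set aside a set $V$ of $\lfloor N/\ln^2N\rfloor$ nodes and reveal the graph on the rest. By the argument above, it whp has a strongly connected set $U$ of $N-o(N)$ nodes, which belongs to the core. Count the ordered pairs $(u,v)$ in $V$ such that:

- $u\to v$ is the only edge ending in $\{u,v\}$;
- $u$ has no other edge into $V$;
- $v$ has an edge into $U$.

Each pair gives an internal edge of IN, and the expected count is $N^{1-2\alpha+o(1)}$. Requiring also that $v$ have out-degree one gives a load greater than one. Requiring instead that $u$ have out-degree one gives a node at distance two. Each of these two counts has expectation $N^{1-3\alpha+o(1)}$.

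In all three counts, distinct overlapping pairs are mutually exclusive. The events for disjoint pairs share only $O(1)$ potential edges, which both require to be absent. Their joint probability is thus $1+o(1)$ times the product. By Chebyshev's inequality, each count is positive whp when its expectation diverges. ∎

For $1/3<\alpha<1/2$, both requirements hold without exception although the network is not a hairy ball. They therefore do not single out that layout, as Ref. [7] had suggested.

## V. Conclusions

The most efficient interface can be found exactly at every wiring budget. It is a ball of tufts with at most three shapes, fixed by the Euclidean algorithm on the numbers of peripheral nodes and interface edges. The same layout is optimal for all convex measures of stress and for the worst damage per failed edge. When interface edges are scarce, it is also optimal for direct access to the core. The hairy ball is the member of this family without internal edges.

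Random wiring falls short of this optimum by a logarithmic factor at bounded mean degree. In binomial networks it meets the unit-load and direct-access requirements once the mean degree passes $\frac13\ln N$. A shallow, lightly loaded periphery is therefore not by itself evidence of selection.

Our design problem concerns the loads and failures of interface edges. Node failures, bounds on degrees and edge lengths would penalize large tufts, and the optimum under those constraints remains open.
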